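\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\wt}{\widetilde}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\Of}{\mathbb O_F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
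\title{Whittaker spaces for irreducible genuine representations of wild covering groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a split, simply connected, almost simple $p$-adic group of rank $r$, and let $\wt G$ be its $n$-fold Matsumoto cover. Assume that $p$ divides $n$ and is large in terms of the root system. We give a necessary and sufficient condition for an irreducible genuine representation of $\wt G$ to be generic. We also prove that the space of Whittaker functionals of every generic one has dimension $|n|^{-r/2+O(1/p)}$. In particular, none of them has a unique Whittaker model. Both results hold for arbitrary depth, cuspidal support and Whittaker character.
\end{abstract}

\section{Introduction}
On a quasi-split reductive $p$-adic group, the Whittaker functionals on an irreducible representation form a space of dimension $0$ or $1$. On a covering group this dimension is finite but may be large. There are then two basic questions: which irreducible genuine representations are generic, and how large are their Whittaker spaces?

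Most known answers concern tame covers, that is, covers whose degree $n$ is prime to $p$. See for example \cite{Gao}, \cite{GGK}, \cite{GW}, \cite{Zou}, \cite{Kar}. For wild covers even the spherical theory is at an early stage, see \cite{KT}. Some information on covers of general linear groups comes from the global methods of \cite{KP} and \cite{FK}. For odd-fold covers of $SL_2$, Szpruch \cite{Sz} proved that the two summands of a reducible unitary principal series have Whittaker dimensions $|n|^{-1/2}\frac{n\pm1}{2}$, where $|\cdot|$ is the normalized absolute value.

We address both questions for all irreducible genuine representations of wild covers, in every Cartan type. Let $G$ be split, simply connected and almost simple of rank $r$. Throughout the paper, \emph{$p$ divides $n$ and exceeds a constant depending only on the root system.} There is no restriction on the ramification of the field.

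Theorem \ref{thm1} shows that the factor $|n|^{-1/2}$ in Szpruch's formula reflects a general law. There is a constant $C$, depending only on the root system, such that every generic irreducible genuine $\pi$ satisfies
$$|n|^{-\frac r2+\frac Cp}\ \le\ \dim Wh(\pi)\ \le\ |n|^{-\frac r2-\frac Cp}.$$
The Whittaker dimension of a full principal series lies between $|n|^{-r/2}$ and $n^r|n|^{-r/2}$. So, on a logarithmic scale, every generic representation has nearly as many Whittaker functionals as a principal series.

Theorem \ref{thm2} determines the generic representations. Every irreducible genuine $\pi$ contains a character of a compact open subgroup which we call a \emph{critical type}. It is attached to a semisimple element $X$ of the Lie algebra. For any such type,
\begin{center}
$\pi$ is generic $\iff$ $X$ is conjugate to the semisimple part\\ of an element of the Kostant section.
\end{center}
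Here the Kostant section is the one given by the Whittaker character. For linear groups a criterion of this shape holds for very cuspidal representations \cite{DR}. In general one needs in addition the genericity of a depth zero representation of the centralizer of $X$, see \cite{RDZ}. On a wild cover no additional condition is needed.

We outline the proofs. Let $c$ be the last level of the unit filtration on which the Hilbert symbol is non-trivial. In depth $c$ the cover behaves like a connection in characteristic $p$: it adds the derivation ``multiply by the depth'' to the commutator pairing. This derivation is invertible in all but a proportion $1/p$ of the depths. It follows that the multiplicities of types of depth $c$ are divisible by a large power of $p$. We express both the Whittaker dimension and the formal degree through these multiplicities. The divisibility gives the lower bound directly. It also bounds the formal degree from below, and Schur orthogonality then gives the upper bound. For Theorem \ref{thm2} we move a critical type along an apartment. This shifts $X$ by a split element, and one can move far enough to make $X$ regular.

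The closest precedent for the last step is Karasiewicz's proof \cite{Kar} that Iwahori-spherical representations of tame covers of high degree are generic, a result first obtained by Gao, Gurevich and Karasiewicz \cite{GGK}. Our compact subgroups are those of Yu \cite{Yu}, and the descent on the depth follows Moy--Prasad and Kim--Murnaghan \cite{KM}. Expressing formal degrees as Euler characteristics goes back to \cite{Ko88} and \cite{SS}. The theorem of Frenkel and Zhu \cite{FZ}, that every connection on the punctured disc has an oper structure, served as a guide.

Section \ref{presec} contains preliminaries. Theorem \ref{thm1} is proved in Section \ref{mainsec}, which ends with a remark on what remains open. Theorem \ref{thm2} is proved in Section \ref{gensec}. In Section \ref{iwsec} we deduce the wild analog of the genericity result of \cite{GGK} and \cite{Kar}.

\section{Preliminaries}\label{presec}
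\subsection{The $p$-adic field}
Let $F$ be a finite extension of $\mathbb Q_p$ with ring of integers $\Of$, uniformizer $\varpi$ and residue field of order $q$. Let $v$ be the valuation of $\overline F$ with $v(\varpi)=1$, and put $|a|=q^{-v(a)}$. Fix a character $\psi$ of $F$ which is trivial on $\varpi\Of$ but not on $\Of$. Assume that $F$ contains the group $\mu_n$ of all $n^{th}$ roots of $1$, and embed $\mu_n$ in $\mathbb C^*$. Let $p^k$ be the exact power of $p$ dividing $n$, and put
$$e=v(p),\qquad c=ke+\frac e{p-1}.$$
Since $p-1$ divides $e$, the number $c$ is an integer.

Implied constants depend only on the root system of $G$. We write $a\lesssim b$ if $a\le |n|^{-C/p}b$ for such a constant $C$, and $a\approx b$ if $a\lesssim b\lesssim a$. From $|n|^{-1}=q^{ke}$, $e\ge p-1$ and $n\le q^{k+1}$ we get
\begin{equation}\label{sizes}
q\approx1,\qquad n\approx 1,\qquad q^{c/p}\approx1,\qquad q^c\approx|n|^{-1}.
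\end{equation}
Let $(\cdot,\cdot)$ be the $n^{th}$ power Hilbert symbol.

\begin{lem}
There is $\kappa\in F$ with $v(\kappa)=-c$ such that, for $a\in F^*$,
\begin{align}
(a,1+z)&=\psi(\kappa v(a)z)&&\text{if } v(z)\ge c,\label{h1}\\
(1+a,1+b)&=(a,1+ab)&&\text{if } v(a),v(b)>0,\ v(ab)\ge c.\label{h2}
\end{align}
\end{lem}
\begin{proof}
Put $U_i=1+\varpi^i\Of$ and $c_1=pe/(p-1)$. The $p^{th}$ root of an element of $U_{c_1}$ generates an unramified extension. This extension is trivial on $U_{c_1+1}$ but not on all of $U_{c_1}$. The power $n/p$ maps $U_{c_1}$ onto $U_c$ and $U_{c_1+1}$ onto $U_{c+1}$. See \cite[I.5]{FV}. This gives \eqref{h1}.

Now let $w=1-ab$. The elements $(1-a)/w$ and $a(1-b)/w$ have sum $1$, so their symbol is trivial. Since $w$ pairs trivially with units, $(1-a,1-b)=(w,a)=(a,1+ab)$. Replacing $a,b$ by $-a,-b$ gives \eqref{h2}.
\end{proof}

\subsection{The covering of $G$}
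We use the same letter for an algebraic group and its $F$-points, and a gothic letter for its Lie algebra. Fix a Borel subgroup $B=TU$ of $G$, with root system $\Phi$ and Weyl group $W$. Let $\la\cdot,\cdot\ra$ be the invariant form on $\fg$ for which $Q_\alpha=\frac12\la\alpha^\vee,\alpha^\vee\ra$ equals $1$ on short coroots. We regard $X_*(T)\otimes\Z_{(p)}$ as a subset of $\ft$.

Let $1\to\mu_n\to\wt G\to G\to1$ be Matsumoto's cover \cite{Mat}. A tilde denotes an inverse image in $\wt G$. A representation is genuine if $\mu_n$ acts through its embedding in $\mathbb C^*$. The cover splits canonically and equivariantly over unipotent subgroups. The usual generators satisfy
$$h_\alpha(a)h_\alpha(b)=(a,b)^{Q_\alpha}h_\alpha(ab),\qquad [h_\alpha(a),h_\beta(b)]=(a,b)^{\la\alpha^\vee,\beta^\vee\ra},$$
and, for $a\neq0$ and $v(ab)>0$,
\begin{equation}\label{rank1}
x_\alpha(a)x_{-\alpha}(b)=(a,1+ab)^{\pm Q_\alpha}\,x_{-\alpha}\Bigl(\frac b{1+ab}\Bigr)h_\alpha(1+ab)\,x_\alpha\Bigl(\frac a{1+ab}\Bigr).
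\end{equation}

Let $\cB$ be the building of $G$, and let $G_{x,t}$ and $\fg_{x,t}$ be the Moy--Prasad filtrations. The annihilator of $\fg_{x,t}$ under $\psi\la\cdot,\cdot\ra$ is $\fg_{x,-t+}$. For $t>e/(p-1)$, the maps $\exp$ and $\log$ identify $\fg_{x,t}$ with $G_{x,t}$. The apartment of $T$ is $X_*(T)\otimes\mathbb R$. We call a point of $\cB$ \emph{rational} if it is conjugate to a point of $X_*(T)\otimes\Z_{(p)}$.

Every maximal torus splits over a Galois extension whose group embeds in $W$, hence over a tame extension. For a twisted Levi subgroup $H$ we identify the enlarged building $\cB(H)$ with its image in $\cB$. Rational points are dense in $\cB(H)$. For $x\in\cB(H)$ the filtration of $\fg$ is compatible with $\fg=\fh\oplus\fh^\perp$. See \cite{Yu}.

\subsection{Balls in the Lie algebra}\label{ballsec}
Put $\fh_t=\bigcup_x\fh_{x,t}$ and $\fh_{t+}=\bigcup_x\fh_{x,t+}$. These sets are open and invariant, they jump at a discrete set of $t$, and membership in them depends only on the semisimple part \cite{AD}.

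Let $X$ be central in $\fh$. We call
\begin{itemize}
\item $\Ad(G)(X+\fh_{-t})$ a \emph{closed ball of radius $t$} if $v(\alpha(X))<-t$ for all roots $\alpha$ outside $H$;
\item $\Ad(G)(X+\fh_{-t+})$ an \emph{open ball of radius $t$} if $v(\alpha(X))\le-t$ for all such $\alpha$.
\end{itemize}
When no radius is mentioned, it is $c$.

\begin{lem}\label{balls}
The closed balls of radius $t$ partition $\fg$ into open sets. If $\Ad(g)$ maps a point of $X+\fh_{-t}$ into $X+\fh_{-t}$, then $g\in H$. The same statements hold for open balls.
\end{lem}
\begin{proof}
Let $Z\in\fg$ have semisimple part $Z_s$. Since $p$ is large, the roots with $v(\alpha(Z_s))\ge-t$ are the roots of a twisted Levi subgroup $H$. If $X$ is the projection of $Z_s$ to the center of $\fh$, then $(H,X)$ defines a closed ball and $Z\in X+\fh_{-t}$. Conversely, $Z$ determines $H$, and it determines $X$ up to depth $\geq -t$. So the balls form a partition. They are open because $G\times(X+\fh_{-t})\to\fg$ is a submersion.

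An element $g$ as in the statement normalizes $H$. Up to $H(\overline F)$ it acts by some $w\in W$ which fixes $X$ up to depth $\geq -t$. The average of $X$ over the powers of $w$ is fixed by $w$, and no root outside $H$ vanishes on it. Hence $w$ lies in the Weyl group of $H$. Open balls are treated in the same way.
\end{proof}

In particular, balls of both kinds are closed subsets of $\fg$. We shall use the following fact \cite[Lemma 2.3.3]{KM}.
\begin{quote}
(F) Let $X\in\fh$ be semisimple, with centralizer $L$ in $H$, and assume that its non-zero root values in $H$ all have valuation $-t$. If $x\in\cB(H)$ and $\fh_{x,-t}$ meets $X+\fl_{-t+}$, then $x\in\cB(L)$.
\end{quote}
In that case successive approximation gives
\begin{equation}\label{goodcoset}
X+\fh_{x,-t+}=\Ad(H_{x,0+})(X+\fl_{x,-t+}).
\end{equation}

\subsection{Kostant sections}
Let $f'$ be a regular nilpotent element of $\fh$. Then $H$ is quasi-split, and $f'$ is a sum of negative simple root vectors for some Borel pair $(B',T')$ over $F$. Put
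$$\cK_H(f')=\Ad(H)(f'+\fb').$$
By Kostant's theory this set is open, depends only on the orbit of $f'$, and meets each fiber of the adjoint quotient in exactly one $H$-orbit. It has two further properties.
\begin{quote}
(S) It contains all regular elements of every maximally split Cartan subalgebra.

(K) Let $Z,Z'$ be regular elements of one Cartan subalgebra. Suppose that for every symmetric root $\alpha$, the ratio $\alpha(Z)/\alpha(Z')$ is a square in the field of definition of $\{\pm\alpha\}$. Then $Z\in\cK_H(f')$ if and only if $Z'\in\cK_H(f')$.
\end{quote}
Property (S) holds because a regular $Z\in\ft'$ is conjugate to $Z+f'$. Property (K) follows from \cite[Theorem 5.1]{Ko99}. That theorem identifies the characters of the cohomological invariant of $Z$, relative to the Kostant section, with transfer factors. These depend on $Z$ only through quadratic characters of the symmetric root values.

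Let $\mu_Z^H$ be the canonical measure on the orbit of $Z$, that is, the one which is self-dual for $\psi\la Z,[\cdot,\cdot]\ra$. Let $\Phi_H$ be the absolute root system of $H$. The next lemma is a graded form of a result of \cite{AFV}.

\begin{lem}\label{kost}
Let $t\in\Z_{(p)}$. Let $y\in\cB(T')$ be a rational point at which every simple component of $f'$ has depth $-t$.
\begin{enumerate}
\item Every element of $\cK_H(f')\cap\fh_{-t}$ is conjugate into $f'+(\fb'\cap\fh_{y,-t})$.
\item The orbits meeting $f'+\fh_{y,-t+}$ are those in $\cK_H(f')\cap\fh_{-t+}$. The measure $\mu^H_Z(f'+\fh_{y,-t+})$ is the same for all of them, and equals $q^{t|\Phi_H|/2+O(1)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\fv\subset\fb'$ be the centralizer of the opposite nilpotent element in an $\mathfrak{sl}_2$-triple. Over a tame extension, $y$ is hyperspecial and a multiple of $f'$ is integral with regular reduction. Since $p$ is large, both the decomposition $\fh=[\fh,f']\oplus\fv$ and Kostant's isomorphism between the slice and the adjoint quotient then hold integrally. Taking Galois invariants gives
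$$\fh_{y,s-t}=[\fh_{y,s},f']\oplus(\fv\cap\fh_{y,s-t})\qquad(s\in\mathbb R).$$
It also shows that, for $Y\in\fv$, the element $f'+Y$ lies in $\fh_{-t}$ exactly when $Y\in\fh_{y,-t}$, and likewise for $-t+$. This proves (1).

Successive approximation gives
$$f'+\fh_{y,-t+}=\Ad(H_{y,0+})\bigl(f'+(\fv\cap\fh_{y,-t+})\bigr).$$
So each orbit in (2) meets the coset in a single $H_{y,0+}$-orbit, say that of $Z$. Its measure is the square root of the index of $\fh_{y,t}$ in $\fh_{y,0+}$, both taken modulo the centralizer of $Z$. This centralizer has the same graded pieces as the centralizer of $f'$.
\end{proof}

Fix a sum $f\in\fg$ of non-zero negative simple root vectors for $(B,T)$, and write $\cK=\cK_G(f)$.

\begin{lem}\label{desc}
Let $\Ad(G)(X+V)$ be a ball, where $V=\fh_{-t}$ or $V=\fh_{-t+}$. It meets $\cK$ if and only if $X$ is the semisimple part of an element $X+f'$ of $\cK$. In that case $f'$ is regular nilpotent in $\fh$, and for regular semisimple $Y\in V$,
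$$X+Y\in\cK\iff Y\in\cK_H(f').$$
\end{lem}
\begin{proof}
Since $\cK$ is open, it is enough to consider regular semisimple $Y$. By (K), neither side of the equivalence changes when $Y$ is replaced by $a^2Y$ with $0\neq a\in\Of$. Indeed, the ratios of root values are $a^2$ for roots of $H$ and principal units for the others. So we may assume that $Y$ is as small as we wish.

Let $Z_0\in\cK$ have the same invariants as $X$. Elements of $\cK$ with nearby invariants are conjugate to elements near $Z_0$. If the semisimple part of $Z_0$ is not conjugate to $X$, it follows that $X+Y\notin\cK$.

Otherwise we may take $Z_0=X+f'$, and $f'$ is regular in $\fh$ because $Z_0$ is regular. Let $Y'\in\cK_H(f')$ have the same invariants as $Y$. It is conjugate to an element near $f'$, so $X+Y'\in\cK$. Thus $X+Y\in\cK$ if and only if $X+Y$ is $G$-conjugate to $X+Y'$. By Lemma \ref{balls} this means that $Y$ is $H$-conjugate to $Y'$.
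\end{proof}

\begin{lem}\label{shift}
Let $A$ be a split torus centralizing $Z\in\fg$, and let $\nu\in\operatorname{Lie}A$. If the open ball containing $Z$ meets $\cK$, then so does the open ball containing $Z+\nu$.
\end{lem}
\begin{proof}
We may assume that $Z$ is semisimple. Write $Z\in X+\fl_{-c+}$ and $Z+\nu\in X'+\fl'_{-c+}$ as in Lemma \ref{balls}. The torus $A$ has the same centralizer $L_0$ in $L$ and in $L'$. By Lemma \ref{desc} the group $L$ is quasi-split. A maximally split Cartan subalgebra $\fs$ of $\fl_0$ is maximally split in $\fl$.

Let $Z'$ be the projection of $Z$ to the center of $\fl_0$, plus a small generic element of $\fs$. Then $Z'\in X+\fl_{-c+}$ and $Z'+\nu\in X'+\fl'_{-c+}$. By (S) and Lemma \ref{desc}, $Z'\in\cK$. Symmetric roots vanish on $\operatorname{Lie}A$, so (K) gives $Z'+\nu\in\cK$.
\end{proof}

\subsection{The space of Whittaker functionals}\label{whsec}
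Every non-degenerate character of $U$ has the form $\psi_f(u)=\psi\la f,\log u\ra$ for some $f$ as above. For an irreducible smooth genuine representation $\pi$ put $Wh_f(\pi)=\operatorname{Hom}_U(\pi,\psi_f)$. We say that $\pi$ is $\psi_f$-generic if this space is non-zero.

Near the identity, the character of $\pi$ has an expansion $\Theta_\pi\circ\exp=\sum c_{\mathcal O}\,\widehat{\mu_{\mathcal O}}$ over the nilpotent orbits \cite{Li}. By the theorem of Rodier and M\oe glin--Waldspurger \cite{MW}, proved for covers in \cite{Pat},
\begin{equation}\label{mw}
\dim Wh_f(\pi)=c_{\Ad(G)f}.
\end{equation}

\section{Main result}\label{mainsec}
\subsection{The cover in depth $c$}
\begin{lem}\label{omega}
After possibly changing the sign of $\kappa$, there are genuine characters $\omega_x$ of $\wt G_{x,c}$, indexed by the rational points $x$, with the following properties.
\begin{enumerate}
\item The family $(\omega_x)$ is equivariant under conjugation by $G$.
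\item If $x,y$ lie in the apartment of a maximal split torus, then on $\wt G_{x,c}\cap\wt G_{y,c}$,
$$\omega_y(g)=\omega_x(g)\,\psi\bigl(\kappa\la y-x,\log g\ra\bigr).$$
\item Let $i,j>0$ with $i+j=c$. Let $g\in G_{x,i}$ and $h\in G_{x,j}$ have images $Y,Y'$ in the graded Lie algebra. Then, with a fixed sign,
$$\omega_x([g,h])=\psi\bigl(\pm i\kappa\la Y,Y'\ra\bigr).$$
In particular, $\omega_x$ is trivial on $[G_{x,i},G_{x,j}]$ when $i+j>c$.
\end{enumerate}
Here commutators are taken in $\wt G$.
\end{lem}
\begin{proof}
The prime to $p$ part of the cover splits uniquely over pro-$p$ subgroups, so we may assume that $n=p^k$.

We start at the origin. Consider the set
$$\prod_{\alpha<0}x_\alpha(\varpi^c\Of)\prod_{\alpha\ \mathrm{simple}}h_\alpha(1+\varpi^c\Of)\prod_{\alpha>0}x_\alpha(\varpi^c\Of).$$
By \eqref{h1}, the middle factor is a group which contains $h_\alpha(1+\varpi^c\Of)$ for every root $\alpha$. Also, the symbol in \eqref{rank1} is trivial for $a\in\Of$ and $b\in\varpi^c\Of$. So the set is unchanged when the positive system is changed by a simple reflection, and hence it is independent of the positive system. It is therefore stable under multiplication by each $x_\alpha(\varpi^c\Of)$, and it is a subgroup lifting $G_{0,c}$. By \eqref{rank1} it is normalized by $x_\alpha(\Of)$ for simple $\alpha$, hence for all $\alpha$, hence by $G(\Of)$. Let $\omega_0$ be the genuine character which is trivial on this subgroup.

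Next let $E=F(\varpi^{1/m})$ with $p\nmid m$. We have $(a,b)_E=(a,N_{E/F}b)$ for $a\in F^*$. So the symbol $(\cdot,\cdot)_E^{1/m}$ extends $(\cdot,\cdot)$, and it satisfies \eqref{h1} with the same $\kappa$ and with $\psi\circ\frac1m\operatorname{Tr}_{E/F}$ in place of $\psi$. Thus $\wt G$ embeds in a cover of $G(E)$, compatibly with $\omega_0$. A rational point $x$ is $G(E)$-conjugate to the origin for a suitable $m$. Define $\omega_x$ by conjugation and restriction. It is well defined and satisfies (1), because $\omega_0$ is invariant under the stabilizer of the origin.

For (2) we may work in the apartment of $T$. There $\omega_x$ is a $T(E)$-conjugate of $\omega_0$. It is trivial on root subgroups, and it takes the value $\psi(\pm\kappa\la x,\alpha^\vee\ra z)$ on $h_\alpha(1+z)$. This gives (2).

For (3) we may assume that $x$ is the origin. The pairing $\omega_0([g,h])$ is bimultiplicative. Evaluate it on generators using \eqref{h1}, \eqref{h2} and \eqref{rank1}. The result is $\psi(i\kappa\beta(Y,Y'))$, where $\beta$ is an integral bilinear form equal to $\pm\la\cdot,\cdot\ra$ on $\ft$. If $p\mid i$, both sides of (3) are $1$. Otherwise the reduction of $\beta$ is invariant under $G(\mathbb F_q)$. It then equals the reduction of $\pm\la\cdot,\cdot\ra$, since the adjoint representation is absolutely irreducible.
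\end{proof}

By (1) and (2), the $\omega_x$ glue to an invariant genuine function $\omega$ on $\bigcup_x\wt G_{x,c+}$.

Everything in Sections \ref{ballsec}--\ref{whsec} and \ref{typesec}--\ref{formsec} holds, with the same proofs, for a standard Levi subgroup of $G$ with the restricted cover, form and characters $\omega_x$.

\subsection{Critical types}\label{typesec}
Let $(H,X_0)$ define a closed ball. Put $d(\alpha)=0$ for the roots of $H$, and
$$d(\alpha)=\tfrac12\bigl(-v(\alpha(X_0))-c\bigr)>0$$
for the other roots. Then $d(\alpha+\beta)\le\max(d(\alpha),d(\beta))$. Grouping the root spaces according to $d$ gives an $H$-stable decomposition $\fg=\bigoplus_d\fg^d$ over $F$, with $\fg^0=\fh$. For $x\in\cB(H)$ put
$$\fj_{x,i}=\bigoplus_d\fg^d_{x,i+d},\qquad \fj^*_{x,i}=\bigoplus_d\fg^d_{x,i-d}.$$
We omit $x$ when it is fixed. The annihilator of $\fj_i$ is $\fj^*_{-i+}$, and
$$[\fj_i,\fj_j]\subset\fj_{i+j},\qquad[\fj_i,\fj^*_j]\subset\fj^*_{i+j}.$$
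For $i\ge0$ let $J_i$ be the group attached to $\fj_i$ in \cite[Sections 1, 2]{Yu}. We have $[J_i,J_j]\subset J_{i+j}$. For $i>0$ we have $J_i/J_{i+}\simeq\fj_i/\fj_{i+}$, and for $i\geq c/2$ we have $J_i=\exp\fj_i$.

Let $Z\in X_0+\fh_{x,-c}$. Then $\ad Z$ maps $\fj_i$ to $\fj^*_{i-c}$, and it is bijective on the $\fh^\perp$-components. Checking on generators over a splitting field, one finds that for $i>0$ and $g\in J_i$ with image $Y$,
\begin{equation}\label{coc}
\Ad(g)Z-Z\in[Y,Z]+\fj^*_{(i-c)+}.
\end{equation}
Let $P\subset X_0+\fh_{x,-c}$ be a union of cosets of $\fh_{x,-c+}$. Successive approximation with \eqref{coc} gives
\begin{equation}\label{sharp}
P^\sharp:=P+\fj^*_{-c+}=\Ad(J_{0+})P.
\end{equation}

\begin{lem}\label{char}
The function $\psi_Z(g)=\psi\la Z,\log g\ra$ is a character of $J_{c/2+}$.
\end{lem}
\begin{proof}
The term of degree $m$ in the Campbell--Hausdorff series is an integral Lie polynomial divided by $p^{\lfloor(m-1)/(p-1)\rfloor}$. Since $c\ge pe/(p-1)$, we have $e\lfloor\frac{m-1}{p-1}\rfloor\le(m-2)\frac c2$ for $m\geq2$. So all non-linear terms lie in the span of $[\fj_{c/2+},\fj_{c/2+}]$. On this span $\psi\la Z,\cdot\ra$ is trivial.
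\end{proof}

For rational $x$ we obtain a genuine character
$$\chi_{x,Z}=\omega_x\psi_Z\quad\text{of}\quad\wt J_{x,c}.$$
It depends only on $Z$ modulo $\fh_{x,-c+}$, and by \eqref{coc} it is invariant under $J_{x,0+}$. Let $m(x,Z)$ be its multiplicity in the irreducible genuine representation $\pi$.

Let $X$ be a semisimple element whose non-zero root values all have valuation at most $-c$, and let $x$ be a rational point in the building of its centralizer. Using the closed ball containing $X$, we can form $\chi_{x,X}$. We call such a character a \emph{critical type}.

\begin{lem}\label{exist}
Every irreducible genuine $\pi$ contains a critical type.
\end{lem}
\begin{proof}
The definitions above make sense for closed balls of any radius $t\ge c$, with $t$ in place of $c$ in the definition of $d$. Say that $\pi$ contains $(H,X_0,x,t)$ if it contains the character $\omega\psi_{X_0}$ of $\wt J_{x,t+}$. This holds for $(G,0,x,t)$ when $t$ is large.

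Fix $(H,X_0)$. The group $J_{x,t+}$ can only shrink on passing to a limit in $(x,t)$, and $H$ acts cocompactly on $\cB(H)$. So we may assume that $t\ge c$ is minimal. If $t=c$ we may also take $x$ rational.

Now $\pi$ contains the character of $\wt J_{x,t}$ attached to some $Z\in X_0+\fj^*_{x,-t}$. For $d>0$ and $Y\in\fg^d_{x,d}$, conjugation by an element of $J_{x,0}$ with leading term $Y$ adds $[Y,X_0]$ to the $\fg^d$-component of $Z$. Modulo $\fj^*_{x,-t+}$ it changes nothing else except the $\fh$-component. So we may assume that $Z\in X_0+\fh_{x,-t}$.

Write $Z\in X+\fl_{-t+}$, where $(L,X)$ defines an open ball of radius $t$ and $L\subset H$. By (F), $x\in\cB(L)$. Choose a rational $y'\in\cB(L)$ with $Z-X\in\fl_{y',-t+}$, and put $y=x+\delta(y'-x)$ with $\delta>0$ small. By convexity, $Z-X\in\fl_{y,-t+}$.

Suppose that $t>c$. Restricting our character shows that $\pi$ contains $(L,X,y,t')$ for $t'$ slightly smaller than $t$. By the minimality of $t$, either $L\ne H$, or $X-X_0$ is a central element of $\fh$ of depth exactly $-t$. Such depths form a discrete set. So after finitely many repetitions we reach $t=c$.

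When $t=c$, take $\delta\in p\Z_{(p)}$. By Lemma \ref{omega}(2), $\omega_y=\omega_x$ on $\wt J_{y,c}\subset\wt J_{x,c}$. So $\chi_{x,Z}$ restricts to the critical type $\chi_{y,X}$.
\end{proof}

\begin{lem}\label{inter}
Suppose that $\pi$ contains $\chi_{x,Z}$ and $\chi_{z,Z'}$. Then $Z$ and $Z'$ lie in the same closed ball. After conjugating $(z,Z')$, both characters are attached to the same pair $(H,X_0)$, and
$$Z+\fh_{x,-c+}\quad\text{meets}\quad Z'+\kappa(z-x)+\fh_{z,-c+},$$
where $z-x$ is computed in an apartment of $H$.
\end{lem}
\begin{proof}
Since $\pi$ is irreducible, there is $g\in G$ such that $\chi_{x,Z}$ and the $g$-conjugate of $\chi_{z,Z'}$ agree on the intersection of their domains. By Lemma \ref{omega}(2), the coset $Z+\fj^*_{x,-c+}$ meets $\nu+\Ad(g)(Z'+\fj'^{\,*}_{z,-c+})$ for some $\nu\in\fg_{x,-c}$. Here primes refer to the second character.

We have $\fg_{x,-c}\subset\fh_{x,-c}+\fj^*_{x,-c+}$. So $(X_0+\fh_{x,-c})^\sharp$ meets $\Ad(g)(X_0'+\fh'_{z,-c})^\sharp$. By \eqref{sharp} and Lemma \ref{balls} the two balls coincide. Once the two pairs are made equal, the same results give $g\in J_{x,0+}HJ_{z,0+}$. The outer factors fix the characters, so after a further conjugation by $H$ we may take $g=1$. Now restrict to $\wt H_{x,c}\cap\wt H_{z,c}$ and apply Lemma \ref{omega}(2) again.
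\end{proof}

Thus $\pi$ determines a closed ball, which we denote by $\Omega_\pi$.

\subsection{Divisibility of the multiplicities}
\begin{prop}\label{div}
The multiplicity $m(x,Z)$ is divisible by a power of $p$ which is $\gtrsim q^{c\dim G/2}$.
\end{prop}
\begin{proof}
Put $\chi=\chi_{x,Z}$. The group $\wt J_{0+}$ acts on the $\chi$-eigenspace. By Lemmas \ref{omega}(3) and \ref{char}, $\chi$ is trivial on the commutators of $\wt J_{c/2+}$. So the eigenspace is a sum of characters of $\wt J_{c/2+}$, and these are permuted by the pro-$p$ group $J_{0+}$. Each orbit has $p$-power order, and it suffices to bound this order from below.

Let $0<i<c/2$. Suppose that $g\in J_i$ fixes one of these characters. Let $Y$ be the image of $g$ in $\fj_i/\fj_{i+}$, and let $Y_0$ be its $\fh$-component. For $h\in J_{c-i}$ with image $Y'$, Lemma \ref{omega}(3) and \eqref{coc} give
$$1=\chi([g,h])=\psi\bigl\la[Z,Y]\pm i\kappa Y_0,\ Y'\bigr\ra .$$
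Since $\ad Z$ is bijective on the $\fh^\perp$-components, we get $Y=Y_0$. Moreover, $Y_0$ lies in the eigenspace of $\kappa^{-1}\ad Z$ on $\fh_{x,i}/\fh_{x,i+}$ with eigenvalue $\mp i \bmod p$. Let $e_i$ be the dimension of this eigenspace over $\mathbb F_q$.

Multiplication by $\varpi$ identifies the operators for $i$ and $i+1$, while $i,i+1,\dots,i+p-1$ are distinct modulo $p$. So the sum of the $e_i$ over a half-open interval of length $p$ is at most $\dim H$. Hence the stabilizer has index at least $q^a$ in $J_{0+}$, where
$$a=\sum_{0<i<c/2}\bigl(\dim\fj_i/\fj_{i+}-e_i\bigr)\ \ge\ \Bigl(\frac c2-\frac c{2p}-2\Bigr)\dim G.$$
By \eqref{sizes}, $q^a\gtrsim q^{c\dim G/2}$.
\end{proof}

\subsection{A formula for the Whittaker dimension}\label{formsec}
Transport $\Theta_\pi/\omega$ to $\fg_{c+}$ by the logarithm and extend it by zero. Let $D_\pi$ be the invariant distribution on $\fg$ whose Fourier transform is this function. By Harish-Chandra's density theorem \cite[Theorem 3.1]{HC}, the value $D_\pi(\phi)$ depends only on the regular semisimple orbital integrals of $\phi$.

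Let $P$ be as in \eqref{sharp}. Assume that $P$ is invariant under translation by $\fh_{y,-c}$ for a rational $y\in\cB(H)$ equal or close to $x$. The sum of the idempotents of the $\chi_{x,Z}$, for $Z\in P/\fh_{x,-c+}$, is then supported in $\wt G_{y,c+}$, where $\omega_x=\omega$. Therefore
\begin{equation}\label{DP}
D_\pi(1_{P^\sharp})=\sum_{Z\in P/\fh_{x,-c+}}m(x,Z).
\end{equation}
For $Z\in X_0+\fh_{-c}$, Lemma \ref{balls} and \eqref{sharp} give
\begin{equation}\label{fib}
\{g\in G:\Ad(g)Z\in P^\sharp\}=J_{x,0+}\cdot\{h\in H:\Ad(h)Z\in P\}.
\end{equation}
The lattices $\fj_{0+}\cap\fh^\perp$ and $\fj_c\cap\fh^\perp$ are dual for $\psi\la Z,[\cdot,\cdot]\ra$. Hence
\begin{equation}\label{orb}
\mu^G_Z(P^\sharp)=b\,\mu_Z^H(P),\qquad b=[\fj_{0+}\cap\fh^\perp:\fj_c\cap\fh^\perp]^{1/2}\approx q^{c\dim\fh^\perp/2}.
\end{equation}

Now let $\Omega=\Ad(G)(X_0+\fh_{-c})$ be a closed ball which meets $\cK$. Take $f'$ as in Lemma \ref{desc}, or any $H$-conjugate of it, with a Borel pair $(B',T')$. Let $z\in\cB(T')$ be a rational point at which the simple components of $f'$ have depth $-c$. Put
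$$P_\Omega=X_0+f'+(\fb'\cap\fh_{z,-c})+\fh_{z,-c+}.$$

\begin{prop}\label{formula}
If $\Omega_\pi$ does not meet $\cK$, then $Wh_f(\pi)=0$. Otherwise, with $\Omega=\Omega_\pi$, the regular semisimple elements of $P_\Omega$ lie in $\cK$, and
$$\dim Wh_f(\pi)\approx q^{-c|\Phi|/2}\sum_{Z\in P_\Omega/\fh_{z,-c+}}m(z,Z).$$
In particular, one side vanishes if and only if the other does.
\end{prop}
\begin{proof}
Let $R$ be a large even integer, so that $\varpi^{-R}f$ is conjugate to $f$. Let $y_0$ be a point at which the simple components of $f$ have depth $0$. By Lemma \ref{kost}, a multiple $\phi_R$ of the characteristic function of $\varpi^{-R}f+\fg_{y_0,-R+}$ has integral $1$ on each orbit in $\cK\cap\fg_{-R+}$, and integral $0$ on all other orbits. Its Fourier transform is supported in $\fg_{y_0,R}$. So \eqref{mw} gives
$$\dim Wh_f(\pi)=D_\pi(\phi_R).$$

Let $\Omega$ be any closed ball meeting $\cK$. Take $t\in\Z_{(p)}$ slightly larger than $c$, and a rational $y$ near $z$ at which the simple components of $f'$ have depth $-t$. Then
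$$P_\Omega=X_0+f'+\fh_{y,-t+},\qquad \fh_{-t+}=\fh_{-c}.$$
By Lemmas \ref{kost} and \ref{desc}, the regular semisimple orbits meeting $P_\Omega$ are exactly those in $\cK\cap\Omega$. By Lemma \ref{kost} and \eqref{orb}, they all give $P_\Omega^\sharp$ the same measure $a_\Omega\approx q^{c|\Phi|/2}$.

The set $\fg_{-R+}$ is a finite union of closed balls. So $\phi_R$ has the same regular semisimple orbital integrals as $\sum a_\Omega^{-1}1_{P_\Omega^\sharp}$, where $\Omega$ runs over the closed balls in $\fg_{-R+}$ which meet $\cK$. Apply $D_\pi$ and use \eqref{DP}. By Lemma \ref{inter}, only $\Omega_\pi$ can contribute.
\end{proof}

\subsection{Formal degrees}
\begin{prop}\label{upper}
Let $M$ be a standard Levi subgroup of $G$, and let $\sigma$ be an irreducible genuine supercuspidal representation of $\wt M$. Then all the multiplicities $m(x,Z)$ in $\sigma$ are $\lesssim q^{c\dim M/2}$.
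\end{prop}
\begin{proof}
Let $\Lambda$ be the group of elements $\lambda(\varpi)^n$, where $\lambda$ runs over the central cocharacters of $M$. It lifts to a central subgroup of $\wt M$. After an unramified twist we may assume that this subgroup acts trivially on $\sigma$. Normalize the Haar measure on $\Gamma=M/\Lambda$ by $\vol(M_{0,0+})=1$. Then every open pro-$p$ subgroup has volume a power of $p$. Let $\deg\sigma>0$ be the formal degree.

\emph{Step 1: Euler--Poincar\'e functions.} Let $H\subset M$ be a twisted Levi subgroup whose center is compact modulo $\Lambda$. Let $\tau$ run over representatives of the $H$-orbits of simplices in the barycentric subdivision of its reduced building. There are $O(1)$ such orbits. Let $H_\tau$ be the stabilizer of $\tau$, and let $x_\tau\in\cB(H)$ be a rational point over the interior of $\tau$. For an integer $t$ put
$$\cE_{H,t}=\sum_\tau\frac{(-1)^{\dim\tau}}{\vol(H_\tau/\Lambda)}\,1_{\fh_{x_\tau,-t}}.$$
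For $Y\in\fh_{-t}$, the set $\{x:Y\in\fh_{x,-t}\}$ is a non-empty convex subcomplex. Hence, as in \cite[Section 2]{Ko88}, the orbital integral of $\cE_{H,t}$ over $H/\Lambda$ is $1$ at the regular elliptic elements of $\fh_{-t}$. All its other regular semisimple orbital integrals vanish.

\emph{Step 2: for large $R$ we have $\deg\sigma=D_\sigma(\cE_{M,R})$.} Near $0$, the orbital integrals of $\cE_{M,R}$ are invariant under dilation. Shalika germs are homogeneous and linearly independent \cite{HC}. So $\mu_{\mathcal O}(\cE_{M,R})=0$ for every non-zero nilpotent orbit $\mathcal O$. Also $\gamma_0\,\cE_{M,R}(0)=1$, where $\gamma_0$ is the germ of the zero orbit along a fixed regular elliptic ray. The Fourier transform of $\cE_{M,R}$ is supported near $0$, so the character expansion gives $D_\sigma(\cE_{M,R})=c_0/\gamma_0$.

On the other hand, by Schur orthogonality, $\Theta_\sigma$ is given on the regular elliptic set by the orbital integral of a matrix coefficient with value $\deg\sigma$ at $1$. Comparing the terms of degree zero in the two expansions gives $c_0=\gamma_0\deg\sigma$.

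\emph{Step 3: descent.} Let $\Omega=\Ad(M)(X_0+\fh_{-c})$ be a closed ball containing regular elliptic elements, so that $H$ is as in Step 1. Put $P_\tau=X_0+\fh_{x_\tau,-c}$, $I_\tau=[H_\tau/\Lambda:H_{x_\tau,0+}]$ and
$$\cE_\Omega=\sum_\tau\frac{(-1)^{\dim\tau}}{I_\tau\vol(J_{x_\tau,0+})}\,1_{P_\tau^\sharp}.$$
By \eqref{fib}, its orbital integral at $X_0+Y$, for regular semisimple $Y\in\fh_{-c}$, equals that of $\cE_{H,c}$ at $Y$. So $\cE_{M,R}$ has the same regular semisimple orbital integrals as the sum of the $\cE_\Omega$ with $\Omega\subset\fm_{-R}$. By \eqref{DP} and Lemma \ref{inter}, only $\Omega_\sigma$ contributes to the value of $D_\sigma$. Since $\deg\sigma\neq0$, this ball does occur in the sum, and for it
\begin{equation}\label{deg}
\deg\sigma=\sum_\tau\frac{(-1)^{\dim\tau}}{I_\tau\vol(J_{x_\tau,0+})}\sum_{Z\in P_\tau/\fh_{x_\tau,-c+}}m(x_\tau,Z).
\end{equation}

\emph{Step 4: integrality.} Let $\Delta$ be the sum of $d(\alpha)$ over the roots of $M$. Each $\vol(J_{x_\tau,0+})^{-1}$ is a power of $p$ and is $\approx q^\Delta$. Each $I_\tau$ is a positive integer with $I_\tau\le q^{O(1)}n^r\approx1$. By Proposition \ref{div} and \eqref{deg}, the positive number $\deg\sigma\cdot\prod_\tau I_\tau$ is an integral multiple of a power of $p$ which is $\gtrsim q^{\Delta+c\dim M/2}$. Hence
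$$\deg\sigma\gtrsim q^{\Delta+c\dim M/2}.$$
Finally, suppose that $m(x,Z)\ne0$, so that $Z\in\Omega_\sigma$. Bessel's inequality, applied to the idempotent of $\chi_{x,Z}$ and the matrix coefficients of $\sigma$, gives
$$m(x,Z)\deg\sigma\le\vol(J_{x,c})^{-1}\approx q^{\Delta+c\dim M}.$$
The last two inequalities prove the proposition.
\end{proof}

\subsection{Whittaker dimensions}
\begin{thm}\label{thm1}
There are constants $p_0$ and $C$, depending only on the root system of $G$, with the following property. Assume that $p\ge p_0$ and $p\mid n$. Then every $\psi_f$-generic irreducible genuine representation $\pi$ of $\wt G$ satisfies
$$|n|^{-\frac r2+\frac Cp}\ \le\ \dim Wh_f(\pi)\ \le\ |n|^{-\frac r2-\frac Cp}.$$
\end{thm}
\begin{proof}
The sum in Proposition \ref{formula} is non-zero. So Proposition \ref{div} gives
$$\dim Wh_f(\pi)\gtrsim q^{c(\dim G-|\Phi|)/2}=q^{cr/2}\approx|n|^{-r/2}.$$

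For the upper bound, realize $\pi$ as a subquotient of the representation parabolically induced from an irreducible genuine supercuspidal representation $\sigma$ of some $\wt M$. We use the exactness of twisted Jacquet functors and Rodier's heredity, which for covers is a case of \cite[Theorem 5.2]{BZ}. They show that $\dim Wh_f(\pi)$ is at most the Whittaker dimension of $\sigma$ for a suitable non-degenerate character.

Apply Proposition \ref{formula} to $\sigma$. The sum there has at most $q^{\dim M}\approx1$ terms. By Proposition \ref{upper}, the Whittaker dimension of $\sigma$ is $\lesssim q^{c(\dim M-|\Phi_M|)/2}=q^{cr/2}$.
\end{proof}

Increasing $p_0$ so that $C/p_0<r/2$, we obtain the following.

\begin{cor}
No irreducible genuine representation of $\wt G$ has a one dimensional space of Whittaker functionals.
\end{cor}

\begin{remark}
Theorem \ref{thm1} is an estimate and not an exact formula. Some error term is unavoidable, since the two dimensions found in \cite{Sz} are already different from each other. We expect that $\dim Wh_f(\pi)$ never exceeds the Whittaker dimension of a full principal series. We have proved this only up to the factor $|n|^{-C/p}$. Small primes are not treated: the proofs use the tameness of tori, and the estimate in Proposition \ref{div} loses a proportion $1/p$ of the exponent.
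\end{remark}

\section{The generic representations}\label{gensec}
Let $\chi_{x,X}$ be a critical type contained in $\pi$. Let $L$ be the centralizer of $X$, and let $(H,X_0)$ define the closed ball containing $X$. Assume for the moment that $L$ is quasi-split. Choose a maximal split torus $A$ of $L$ whose apartment $\cA$ contains $x$. The centralizer $S$ of $A$ in $L$ is a maximal torus, and $\cA=\cB(S)$. For rational $z\in\cA$ put
$$X_z=X-\kappa(z-x),\qquad\chi_z=\chi_{z,X_z}.$$
By Lemma \ref{omega}(2), any two of the $\chi_z$ agree on the intersection of their domains.

We call $z$ \emph{non-resonant} if $v(\alpha(X_z))=-c$ for every root $\alpha$ of $S$ which is non-trivial on $A$ and occurs, over the splitting field of $S$, in $\fh_{z,0}/\fh_{z,0+}$.

\begin{lem}\label{move}
\begin{enumerate}
\item Let $z$ be non-resonant, and let $Y\in\fj^*_{z,-c}$ have only positive weights for some $\lambda\in X_*(A)$. Then the character $\omega_z\psi_{X_z+Y}$ of $\wt J_{z,c}$ is conjugate to $\chi_z$.
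\item There is an open convex set $\cC\subset\cA$ which has $x$ in its closure, meets every orbit of $X_*(A)$, and whose rational points are all non-resonant.
\item The representation $\pi$ contains $\chi_z$ for every rational $z\in\cC$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By non-resonance, $\ad X_z:\fj_0/\fj_{0+}\to\fj^*_{-c}/\fj^*_{-c+}$ is bijective in each positive weight. So we can remove the lowest weight component of $Y$, modulo $\fj^*_{-c+}$, by conjugating with $\exp Y'$ for a suitable $Y'\in\fj_0$ of that weight. This introduces only terms of higher weight in $\fj^*_{-c}$, and it preserves $\omega_z$. Now use induction on the weight.

(2) Put $m=|W|^2$. Let $o\in\cA$ be the Galois average of a hyperspecial vertex in the apartment of $S$ over its splitting field. A root $\alpha$ can occur in $\fh_{z,0}/\fh_{z,0+}$ only if $\alpha(z-o)\in\frac1m\Z$.

Let $\Phi'$ be the set of roots of $H$ for which the residue $a_\alpha$ of $\alpha(X_o)/\kappa$ lies in $\mathbb F_p$. The map $\alpha\mapsto a_\alpha$ gives a Galois invariant homomorphism $\Z\Phi'\to\mathbb F_p$. Since $p$ is large, it extends to $X^*(S)$. Averaging over the Galois group, we find $\lambda_0\in X_*(A)$ with $\alpha(\lambda_0)\equiv a_\alpha$ for all $\alpha\in\Phi'$. It follows that every resonant point lies on one of the hyperplanes
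$$\alpha(z-o-\lambda_0)\in\frac pm\Z,\qquad\alpha|_A\ne1.$$
Up to translation, this arrangement is the dilation by $p$ of one of finitely many arrangements determined by the root system. So for large $p$, each of its chambers meets every orbit of $X_*(A)$. Let $\cC$ be a chamber whose closure contains $x$.

(3) The lattice $\fj_{z,c}$ is constant on the cells cut out by the hyperplanes $\alpha(z-o)\in\frac1{2m}\Z$. Each cell contains rational points, and $\cC$ is a union of cells. Suppose that $z$ lies in the closure of the cell of $z'$. Then $J_{z,c+}\subset J_{z',c}\subset J_{z,c}$. So if $\pi$ contains $\chi_z$, it contains $\chi_{z'}$.

Conversely, if $\pi$ contains $\chi_{z'}$, then it contains an extension $\omega_z\psi_{X_z+Y}$ of $\chi_{z'}$ to $\wt J_{z,c}$, where $Y\in\fj^*_{z,-c}\cap\fj^*_{z',-c+}$. Modulo $\fj^*_{z,-c+}$, such a $Y$ has only positive weights for $z'-z$. If $z\in\cC$, part (1) shows that $\pi$ contains $\chi_z$. We can therefore pass from $x$ into $\cC$, and then between any two cells of $\cC$.
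\end{proof}

We now drop the assumption on $L$.

\begin{thm}\label{thm2}
Assume that $p\ge p_0$ and $p\mid n$, where $p_0$ depends only on the root system of $G$. Every irreducible genuine representation $\pi$ of $\wt G$ contains a critical type. If $\chi_{x,X}$ is any critical type contained in $\pi$, then $\pi$ is $\psi_f$-generic if and only if $X$ is the semisimple part of an element of $\Ad(G)(f+\fb)$.
\end{thm}
\begin{proof}
The first assertion is Lemma \ref{exist}. By Lemma \ref{desc}, the condition on $X$ says that the open ball containing $X$ meets $\cK$. Put $\Omega=\Omega_\pi$.

\emph{Necessity.} Assume that $\pi$ is $\psi_f$-generic. By Proposition \ref{formula}, it contains $\chi_{z,Z}$ for some $Z\in P_\Omega$. The regular semisimple elements of $P_\Omega$ lie in $\cK$, so the open ball of every element of $P_\Omega$ meets $\cK$.

Conjugate $z$, $Z$ and $P_\Omega$ as in Lemma \ref{inter}, and put $\nu=\kappa(z-x)$. We obtain $Z_1\in X+\fh_{x,-c+}$ with $Z_1-\nu\in P_\Omega$. Let $\lambda$ be a cocharacter which is a positive multiple of $z-x$. Write $Z_1=Z_-+Z_0+Z_+$ according to the signs of the weights of $\lambda$. Since $Z_1-X_0\in\fh_{x,-c}\cap\fh_{z,-c}$, we have $Z_-\in\fh_{x,-c+}$ and $Z_+\in\fh_{z,-c+}$. Thus
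$$Z_0+Z_+\in X+\fh_{x,-c+},\qquad Z_0-\nu+Z_-\in P_\Omega.$$
Balls are closed and invariant, so we may contract $Z_+$ and $Z_-$ to $0$ by $\lambda$. With \eqref{goodcoset}, this shows that $Z_0$ lies in the open ball of $X$ and that the open ball of $Z_0-\nu$ meets $\cK$. By Lemma \ref{shift}, the open ball of $X$ meets $\cK$.

\emph{Sufficiency.} Assume that the open ball of $X$ meets $\cK$. Then $L$ is quasi-split, and we use the notation of Lemma \ref{move}. Choose a generic $Y\in\fs_{-c+}$. By (S) and Lemma \ref{desc}, $X+Y\in\cK$. Lemma \ref{desc}, applied to $\Omega$, now gives
$$Z:=X-X_0+Y\in\cK_H(f').$$
Let $M$ be the centralizer of $A$ in $H$. Its maximal split central torus is $A$. After conjugating $f'$, we may assume that $M$ is standard for $(B',T')$. Write $f'=f_1+f_2$, where $f_1\in\fm$ and $f_2$ has only positive weights for some $\lambda\in X_*(A)$.

We claim that $Z\in\cK_M(f_1)$. Let $Z'\in f_1+(\fb'\cap\fm)$ be stably conjugate to $Z$ in $M$. It is regular semisimple in $\fh$, so it is conjugate to $Z'+f_2\in\cK_H(f')$. Hence $Z'$ is $H(F)$-conjugate to $Z$. The centralizer of $Z$ lies in $M$, so the conjugating element lies in $M(F)$. This proves the claim.

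Let $z\in\cB(T')$ be a rational point at which the simple components of $f'$ have depth $-c$. By Lemma \ref{kost}(1), after conjugating $(B',T',f',z)$ by $M(F)$, we have
$$Z\in f_1+(\fb'\cap\fm_{z,-c}).$$
The centralizer of $X$ in $M$ is $S$, so (F) gives $z\in\cB(S)=\cA$. Conjugation by $A(F)$ fixes $Z$, $f_1$ and $B'$, and it translates $z$ by $X_*(A)$. By Lemma \ref{move}(2) we may therefore assume that $z\in\cC$. Now
$$X_z+f_2=X_0+Z+f_2-Y-\kappa(z-x)\in P_\Omega.$$
By parts (3) and (1) of Lemma \ref{move}, $m(z,X_z+f_2)>0$. Proposition \ref{formula} shows that $\pi$ is $\psi_f$-generic.
\end{proof}

\section{The Iwahori case}\label{iwsec}
Let $x$ be a rational point of an open alcove in the apartment of $T$. Then $G_{x,c+}$ is the $c^{th}$ congruence subgroup of the pro-$p$ Iwahori subgroup $G_{x,0+}$. We lift it to $\wt G$ as the kernel of $\omega_x$ on $\wt G_{x,c+}$. The following result is the wild counterpart of the genericity theorem of \cite{GGK} and \cite{Kar}. It assumes nothing about the cuspidal support of $\pi$ or the conductor of the Whittaker character.

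\begin{cor}
Let $\pi$ be an irreducible genuine representation of $\wt G$ with a non-zero vector fixed by $G_{x,c+}$. Then $\pi$ is generic for every non-degenerate character of $U$, and each of its Whittaker spaces has dimension $|n|^{-r/2+O(1/p)}$.
\end{cor}
\begin{proof}
No affine root takes an integer value at $x$, so $G_{x,c}/G_{x,c+}=T_c/T_{c+}$. Hence $\pi$ contains $\chi_{x,Z}$ for some $Z\in\ft_{-c}$. By the proof of Lemma \ref{balls}, we can write $Z\in X+\ft_{-c+}$, where $X\in\ft$ and the non-zero root values of $X$ all have valuation $-c$. Then $\chi_{x,Z}=\chi_{x,X}$ is a critical type. For every $f$, the semisimple part of $X+f\in f+\fb$ is conjugate to $X$. Now apply Theorems \ref{thm2} and \ref{thm1}.
\end{proof}

\end{document}
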